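\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\sc Proof}:}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\sc Proof of #1}:}{\hfill$\Box$\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PS}{{\rm PSPACE}}
\title{The uniform conjugacy problem in Coxeter and Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the conjugacy problem for Coxeter groups when
the group is part of the input. For labels drawn from a fixed finite set, the
problem is \PS-complete if that set contains $2$ and an odd number, and is
solvable in polynomial time otherwise. It is also solvable in polynomial time
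for any fixed finite set of labels if the dimension is bounded. With no
restriction on the labels the problem is \PS-complete, and so is the
corresponding problem for Artin groups of FC type.
\end{abstract}

\section{Introduction}

Krammer \cite{Krammer} proved that the conjugacy problem in a Coxeter group
can be solved in cubic time; groups of large type are also treated in
\cite{Gies}, and right-angled groups admit a logspace solution \cite{DK}.
These bounds concern one group at a time. In the {\em uniform} conjugacy
problem the input consists of the standard presentation of a group together
with two words. Marquis' description of conjugacy classes \cite{Marquis} gives
an algorithm for this problem, but the search that it involves can be
exponential, and as far as we know the complexity has not been determined.
The fixed and uniform problems can be far apart, as Wei{\ss} \cite{Weiss}
showed for generalised Baumslag--Solitar groups. Our main result is a
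dichotomy.

\begin{theorem}\label{thm:main}
Let $\M$ be a finite subset of $\{2,3,\ldots\}\cup\{\infty\}$. The uniform
conjugacy problem for Coxeter groups with labels in $\M$ is \PS-complete if
$\M$ contains both $2$ and an odd number. For every other $\M$ it is solvable
in polynomial time.
\end{theorem}

Here a Coxeter group is given as
\[ W=\langle S \mid s^2=1,\ (st)^{m_{st}}=1 \quad (s\ne t\in S)\rangle, \]
with $S$ finite. The numbers $m_{st}=m_{ts}\ge2$ are its {\em labels}, and a
label $\infty$ imposes no relation. The associated Artin group $A$ is generated
by $S$ with the relations $sts\cdots=tst\cdots$, where each side has $m_{st}$
letters. Since the input is a presentation, labels are in effect written in
unary. A subset $J\subseteq S$ is {\em spherical} if $W_J=\langle J\rangle$ is
finite, and the {\em dimension} of $W$ is the largest size of a spherical
subset. We call $W$ {\em even} if all its finite labels are even. The group $A$
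has {\em FC type} if every subset with no infinite label is spherical.

We prove somewhat more than Theorem~\ref{thm:main} on each side.

\begin{theorem}\label{thm:poly}
Fix a finite set $\M$ and an integer $d$. The uniform conjugacy problem is
solvable in polynomial time for each of the following classes:
\begin{itemize}
\item[{\rm(E)}] even Coxeter groups with labels in $\M$;
\item[{\rm(D)}] Coxeter groups of dimension at most $d$ with labels in $\M$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:pspace}
The uniform conjugacy problem is \PS-complete for the class of all Coxeter
groups, and for the class of Artin groups of FC type. It remains so for
involutions in virtually free Coxeter groups with labels in $\{2,3,\infty\}$.
In such groups of rank $n$, a shortest conjugator between two words of length
at most $n$ can have length $2^{\Omega(n)}$.
\end{theorem}

The main work lies in Theorem~\ref{thm:poly}. To an element $w$ of infinite
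order we attach a short list of vectors $\alpha-w^k\alpha$, where $\alpha$ is a
root and $k$ is bounded. If $w$ and $v$ are conjugate, then some conjugator
takes a vector on the list for $w$ to one on the list for $v$. We show that
these vectors can be moved into the fundamental chamber in linearly many steps,
with a constant independent of the rank. This confines the conjugator to a
proper standard parabolic subgroup.

Several ingredients are not new. The roots that we call essential are the odd
roots of \cite{Krammer}, and our vectors lie in the imaginary cone studied in
\cite{Dyer}. Section~\ref{sec:parabolic} uses an inductive procedure that goes
back to B\'edard \cite{Bedard}. Retractions were applied to conjugacy in even
Coxeter groups by Caprace and Minasyan \cite{CM}. The lower bounds rest on
Richardson's classification of involutions \cite{Richardson}, which is
expressed in terms of graphs in \cite{MSSV}.

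Section~\ref{sec:background} collects the facts about roots that we need, and
Section~\ref{sec:parabolic} deals with conjugation by a standard parabolic
subgroup. Elements of finite and infinite order are treated in
Sections~\ref{sec:finite} and~\ref{sec:infinite}.
Section~\ref{sec:commuting} contains the lower bounds. In
Section~\ref{sec:complexity} we assemble the polynomial time algorithms and
prove the upper bound on space.

\medskip
\begin{proofof}{Theorems~\ref{thm:main} and~\ref{thm:pspace}}
All of the problems in question lie in \PS, by Proposition~\ref{prop:space}.
The hardness statements and the bound on conjugators are
Propositions~\ref{prop:odd} and~\ref{prop:vfree}.

If $\M$ contains no odd number, then every group with labels in $\M$ is even.
If $2\notin\M$, then any three generators generate an infinite group, so the
dimension is at most $2$. In both cases Theorem~\ref{thm:poly} applies; that
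theorem is proved in Section~\ref{sec:complexity}.
\end{proofof}

\section{Background on Coxeter groups}\label{sec:background}

General references for this section are \cite{AB,BB,Humphreys}. We write
$n=|S|$, and $\ell(w)$ for the length of $w$. Words such as {\em connected} and
{\em component} refer to the diagram in which $s,t$ are joined when
$m_{st}\ge3$. For $J\subseteq S$, the set of generators outside $J$ that
commute with all of $J$ is $J^\perp$. If $J$ is spherical then $w_J$ is the
longest element of $W_J$.

The group $W$ acts on the real vector space $V$ with basis
$\{\alpha_s:s\in S\}$, preserving the form with $B(\alpha_s,\alpha_s)=1$ and
$B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Put $\Pi_J=\{\alpha_s:s\in J\}$ and
$\Phi_J=W_J\Pi_J$. The elements of $\Phi_S$ are the roots, and $\Phi_J$ is the
set of roots in the span of $\Pi_J$. Each root $\alpha$ is positive or
negative, has connected support, and defines a reflection $r_\alpha$. The set
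\[ N(w)=\{\alpha>0: w\alpha<0\} \]
has $\ell(w)$ elements, and contains every root that is a non-negative
combination of its members. If $\alpha\in N(w)$ then $\ell(r_\alpha)<2\ell(w)$.
A connected set $K$ is affine exactly when some positive combination of all of
$\Pi_K$ is orthogonal to $\Pi_K$; the proper subsets of $K$ are then spherical.

We use three facts about pairs of roots $\alpha\ne\pm\beta$; see \cite{BH93} or
\cite[Chapter 4]{BB}.
\begin{itemize}
\item[(R1)] If $|B(\alpha,\beta)|<1$, then $B(\alpha,\beta)=\cos(j\pi/m)$ for
some integer $j$ and some finite label $m$.
\item[(R2)] Suppose that $B(\alpha,\beta)=-\lambda\le-1$. Put $c_0=0$, $c_1=1$
and $c_{j+1}=2\lambda c_j-c_{j-1}$, so that $c_{j+1}\ge c_j+1$. Then
$c_{j+1}\alpha+c_j\beta$ is a root, and its reflection is an alternating
product of $2j+1$ factors $r_\alpha,r_\beta$. In particular, $\alpha$ and
$\beta$ do not lie in a common set $N(w)$.
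\item[(R3)] If $\beta>0$ and $B(\beta,\alpha_s)\ge1$, then $\beta$ dominates
$\alpha_s$; that is, $g\beta<0$ implies $g\alpha_s<0$ for all $g\in W$.
\end{itemize}

Let $r\notin J$, and suppose that the component $K$ of $J\cup\{r\}$ containing
$r$ is spherical. Then $\nu(J,r):=w_Kw_{K\setminus\{r\}}$ maps $\Pi_J$ to
$\Pi_{J'}$, where $J'=(J\cup\{r\})\setminus\{w_Krw_K\}$.

\begin{proposition}[Deodhar \cite{Deodhar}; see also \cite{BH99}]
\label{prop:deodhar}
If $x\Pi_J=\Pi_{J'}$, then $x=\nu(J_{k-1},r_k)\cdots\nu(J_0,r_1)$, where
$J_0=J$, $J_k=J'$, the element $\nu(J_{i-1},r_i)$ maps $\Pi_{J_{i-1}}$ to
$\Pi_{J_i}$, and the lengths of the factors add up to $\ell(x)$.
\end{proposition}

By {\em descent} on a linear form $f\in V^*$ we mean the following procedure.
Start with $x=1$. As long as there is $r\in S$ with $f(x\alpha_r)<0$, replace
$x$ by $xr$, and say that the root $x\alpha_r$ has been {\em crossed}. The
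crossed roots are distinct and positive, and at each stage they make up
$N(x^{-1})$. Indeed, given this for the earlier steps, if $x\alpha_r$ were
negative then $-x\alpha_r$ would have been crossed, and so would satisfy $f<0$.

If descent terminates, its {\em output} is the pair $(x,T)$ with
$T=\{r:f(x\alpha_r)=0\}$. The form $x^{-1}f$ then lies in the closed
fundamental chamber, so Tits' theorem \cite[\S5.13]{Humphreys} gives the
following.

\begin{lemma}\label{lem:tits}
Suppose that descent on $f$ and $f'$ has outputs $(x,T)$ and $(x',T')$, and
that $gf=f'$ with $g\in W$. Then $T=T'$ and $x'^{-1}gx\in W_T$.
\end{lemma}

From here to the end of Section~\ref{sec:infinite}, $W$ belongs to one of the
classes (E) and (D), and a {\em constant} is a number that depends only on $\M$
and $d$. The coordinates of roots then lie in a fixed real number field.
Applying a word of length $L$ to a simple root gives coordinates with
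$O(L\log n)$ bits, so these and their signs can be computed in polynomial time.
Since $\ell(wr)<\ell(w)$ exactly when $w\alpha_r<0$, we can also compute
reduced words and the sets $N(w)$ in polynomial time.

If $W$ is even, then distinct generators are not conjugate, and deleting the
letters outside $T$ defines a retraction $\rho_T:W\to W_T$. Moreover, connected
spherical subsets have at most two elements, and connected affine subsets have
at most three.

\section{Conjugacy by a standard parabolic subgroup}\label{sec:parabolic}

We call two elements of $W$ {\em $W_T$-conjugate} if some element of $W_T$
conjugates one to the other.

\begin{lemma}\label{lem:bedard}
Given $T_0\subseteq S$ and $w,v\in W$, in polynomial time we can either
establish that $w,v$ are not $W_{T_0}$-conjugate, or find $T\subseteq T_0$,
$e\in W$ and $a,b\in W_T$ such that
\begin{itemize}
\item[{\rm(1)}] $e\Pi_T=\Pi_T$, $\ell(e)+\ell(a)\le\ell(w)$ and
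$\ell(e)+\ell(b)\le\ell(v)$;
\item[{\rm(2)}] $ea$ is $W_{T_0}$-conjugate to $w$, and $eb$ is
$W_{T_0}$-conjugate to $v$;
\item[{\rm(3)}] $w,v$ are $W_{T_0}$-conjugate if and only if $ea,eb$ are
$W_T$-conjugate.
\end{itemize}
\end{lemma}
\begin{proof}
Start with $T=T_0$. By removing generators in $T$ from both ends of $w$ for as
long as this shortens it, we write $w=a_1ea_2$, with $a_1,a_2\in W_T$, with
lengths adding, and with $e$ the unique shortest element of $W_TwW_T$. We treat
$v$ in the same way. If the two shortest elements differ, then $w,v$ are not
$W_T$-conjugate. Otherwise we conjugate by elements of $W_T$ to replace $w$ by
$ea$, where $a=a_2a_1$, and similarly $v$ by $eb$.

If $x\in W_T$ and $x^{-1}eax=eb$, then $e^{-1}xe\in W_T$. By Kilmoyer's lemma
\cite[Lemma 2.25]{AB},
\[ W_T\cap eW_Te^{-1}=W_{T_1},\quad\hbox{where}\quad T_1=T\cap eTe^{-1}. \]
So $ea,eb$ are $W_T$-conjugate if and only if they are $W_{T_1}$-conjugate. If
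$T_1\ne T$, we start again with $T_1$, $ea$ and $eb$. After at most $n+1$
rounds we have $eTe^{-1}=T$. Then $e\Pi_T=\Pi_T$, because $e$ is shortest in
$eW_T$.
\end{proof}

\begin{lemma}\label{lem:centralise}
If $e\Pi_T=\Pi_T$ and $J$ is a non-spherical component of $T$, then
$e\in W_{J^\perp}$.
\end{lemma}
\begin{proof}
Factorise $e$ as in Proposition~\ref{prop:deodhar}, with $J_0=T$. Suppose that
$J$ is a component of $J_{i-1}$. The component of $J_{i-1}\cup\{r_i\}$
containing $r_i$ is spherical, so it is contained in $J^\perp$. Hence
$\nu(J_{i-1},r_i)\in W_{J^\perp}$, and $J$ is a component of $J_i$. The result
follows by induction on $i$.
\end{proof}

\section{Elements of finite order}\label{sec:finite}

The first lemma is an effective form of a standard fact.

\begin{lemma}\label{lem:average}
Let $H$ be a finite subgroup of $W$. Then descent on a suitable form
terminates in at most $\sum_{h\in H}\ell(h)$ steps, with an output $(x,T)$ for
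which $T$ is spherical and $x^{-1}Hx\le W_T$.
\end{lemma}
\begin{proof}
Let $f_0$ take the value $1$ on every simple root, and put
$f=\sum_{h\in H}hf_0$. A positive root $\gamma$ with $f(\gamma)\le0$ lies in
$N(h^{-1})$ for some $h\in H$. This bounds the number of steps. It also shows
that $\Phi_T$ is finite, because $f$ vanishes on $x\Phi_T$. Since $H$ fixes
$f$, Lemma~\ref{lem:tits} gives $x^{-1}Hx\le W_T$.
\end{proof}

In class (D) the spherical subgroups $W_T$ have bounded order, and in class (E)
they are direct products of groups of bounded order. So there is a constant $k$
such that $w$ has finite order exactly when $w^k=1$, and this can be tested in
polynomial time.

\begin{proposition}\label{prop:finite}
Conjugacy of two elements $w,v$ of finite order can be decided in polynomial
time.
\end{proposition}
\begin{proof}
In class (E) we use the following criterion, for which compare \cite{CM}: the
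elements $w,v$ are conjugate if and only if $\rho_K(w),\rho_K(v)$ are conjugate
in $W_K$ for every spherical $K$ with $|K|\le2$. This is clearly necessary, and
can be tested in polynomial time. Suppose that it holds. After conjugating, we
may assume that $w\in W_J$ and $v\in W_{J'}$, where $J,J'$ are spherical and as
small as possible. Let $K$ be a component of $J$. By minimality, $\rho_K(w)$ is
not conjugate in $W_K$ into a proper standard parabolic subgroup. But it is
conjugate in $W_K$ to $\rho_K(v)\in W_{K\cap J'}$, and so $K\subseteq J'$. By
symmetry $J=J'$, and then $w,v$ are conjugate in each factor of $W_J$.

In class (D), form a graph whose vertices are the elements of the subgroups
$W_K$ with $K$ spherical. Join two vertices if they belong to some such $W_K$
and are conjugate in it. The graph has $O(n^d)$ vertices. By
Lemma~\ref{lem:average} we can replace $w,v$ in polynomial time by conjugates
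that are vertices, say $w\in W_K$ and $v\in W_{K'}$.

We claim that $w,v$ are conjugate only if they lie in the same component of the
graph; the converse is clear. Suppose that $x^{-1}wx=v$. The Davis complex is
the realisation of the poset of cosets $gW_J$ with $J$ spherical. It is CAT(0)
\cite{Davis}, so the fixed set of $w$ is connected. Hence $W_K$ and $xW_{K'}$
are joined by a sequence of $w$-invariant cosets of this kind, in which
consecutive terms are nested. Choosing an element in each intersection of
consecutive terms gives a sequence $1=g_0,g_1,\ldots,g_k=x$ in which
$g_{i-1},g_i$ share an invariant coset. The elements $g_i^{-1}wg_i$ form a path
in our graph.
\end{proof}

\section{Elements of infinite order}\label{sec:infinite}

We call a root $\alpha$ {\em essential} for $w$ if $w^i\alpha>0$ for all
$i\ll0$ and $w^i\alpha<0$ for all $i\gg0$. Every element of infinite order has
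an essential root, namely a root of any wall transverse to one of its axes in
the Davis complex; see \cite{Krammer} or \cite[Section 2]{Marquis}.

If $\alpha$ is essential for $w$, then the roots $w^i\alpha$ are distinct, even
up to sign. An element $g$ changes the signs of only finitely many roots, so
$g\alpha$ is essential for $gwg^{-1}$. If $w\in W_J$ then $\alpha\in\Phi_J$,
since $W_J$ changes the sign of no other root.

\begin{lemma}\label{lem:ramsey}
There is a constant $\kappa$ such that, whenever $\alpha$ is essential for $w$,
we have $B(\alpha,w^k\alpha)\ge1$ for some $k$ with $1\le k\le\kappa$.
\end{lemma}
\begin{proof}
Suppose that $B(\alpha,w^k\alpha)<1$ for $1\le k\le\kappa$. For large $L$, the
roots $w^{i-L}\alpha$ with $0\le i\le\kappa$ all lie in $N(w^{2L})$. By (R2)
their pairwise products lie strictly between $-1$ and $1$, and so by (R1) they
take a bounded number of values. By Ramsey's theorem, it is enough to bound by
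a constant the size $p$ of a subset $\{\gamma_1,\ldots,\gamma_p\}$ of these
roots in which all the pairwise products have one value $\theta$.

Suppose first that $\theta<0$. Put $\beta_1=\gamma_1$ and
$\beta_j=r_{\gamma_j}\beta_{j-1}$. By induction, $\beta_j$ is a non-negative
combination of $\gamma_1,\ldots,\gamma_j$ whose coefficients have sum
$(1+2|\theta|)^{j-1}$. So $\beta_j\in N(w^{2L})$, and (R2) gives
\[ -1<B(\beta_{p-1},\gamma_p)=\theta(1+2|\theta|)^{p-2}. \]
This bounds $p$.

Now suppose that $\theta\ge0$. Then the $\gamma_j$ are linearly independent and
$B$ is positive definite on their span $U$. The roots in $U$ are unit vectors
whose products take finitely many values, by (R1), and so there are only
finitely many of them. Hence the $r_{\gamma_j}$ generate a finite group. By
Lemma~\ref{lem:average}, some element of $W$ maps all the $\gamma_j$ into
$\Phi_T$ with $T$ spherical. In class (D) this gives $p\le d$. In class (E) the
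$\gamma_j$, which lie in one $W$-orbit, are all mapped into the root system of
one component of $T$, and so $p\le2$.
\end{proof}

The next lemma is the estimate on which the algorithm depends.

\begin{lemma}\label{lem:descent}
Let $\alpha,\beta$ be positive roots with $B(\alpha,\beta)\le-1$, and put
$y=\alpha+\beta$. Then descent on $-B(y,\cdot)$ terminates in at most
$C(\ell(r_\alpha)+\ell(r_\beta))$ steps, where $C$ is a constant. Its output
$(x,T)$ satisfies $x^{-1}\alpha>0$ and $x^{-1}\beta>0$.
\end{lemma}
\begin{proof}
By (R1), there is a constant $\epsilon>0$ with the following property: if $p,q$
are products of roots with $|p|,|q|<1$ and $p+q>0$, then $p+q\ge\epsilon$. Fix
$j=\lceil1/\epsilon\rceil$. With the notation of (R2), let
\[ \Delta=\{\alpha,\ \beta,\ c_{j+1}\alpha+c_j\beta,\ c_j\alpha+c_{j+1}\beta\}. \]
Every $\delta\in\Delta$ has $B(y,\delta)\le0$, whereas every crossed root
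$\gamma$ has $B(y,\gamma)>0$. So no member of $\Delta$ is ever crossed, and
$x^{-1}\delta>0$ at every stage.

Consider a step that crosses $\gamma=x\alpha_r$. We claim that
$B(\gamma,\delta)\ge1$ for some $\delta\in\Delta$. Put $p=B(\gamma,\alpha)$ and
$q=B(\gamma,\beta)$. Then $p+q>0$, and by symmetry we may assume that $p\ge q$,
so that $p>0$. If $p\ge1$, take $\delta=\alpha$. Otherwise $-1<q\le p<1$, and
\[ B(\gamma,c_{j+1}\alpha+c_j\beta)=c_{j+1}p+c_jq\ge c_j(p+q)\ge j\epsilon\ge1. \]
This proves the claim.

By (R3), the positive root $x^{-1}\delta$ dominates $\alpha_r$. The element
$r_\delta x$ makes $x^{-1}\delta$ negative, and therefore
$r_\delta\gamma=r_\delta x\alpha_r<0$. So every crossed root lies in
$N(r_\delta)$ for one of the four roots $\delta\in\Delta$. By (R2), each of
these sets has at most $(j+1)(\ell(r_\alpha)+\ell(r_\beta))$ elements.
\end{proof}

\begin{proposition}\label{prop:list}
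Suppose that $S$ is connected and not affine, and that $w,v$ have infinite
order and length at most $\ell$. In polynomial time we can compute a list of
quadruples $(T,e,a,b)$, with $T\subsetneq S$, $e\Pi_T=\Pi_T$, $a,b\in W_T$, and
$e,a,b$ of length $O(\ell)$, such that the following hold.
\begin{itemize}
\item[{\rm(1)}] For every member of the list, $ea$ is conjugate to $w$ and $eb$
is conjugate to $v$.
\item[{\rm(2)}] If $w,v$ are conjugate, then there is a member for which
$ea,eb$ are $W_T$-conjugate, and for which every non-spherical component $J$ of
$T$ is either affine or has $J^\perp\ne\emptyset$.
\end{itemize}
\end{proposition}
\begin{proof}
Define
\[ \Y(w)=\{\alpha-w^k\alpha:\ 1\le k\le\kappa,\ \alpha\in N(w^k),\
B(\alpha,w^k\alpha)\ge1\}, \]
and define $\Y(v)$ likewise. Each of these sets has at most $\kappa^2\ell$
elements. Lemma~\ref{lem:descent} applies to each $y\in\Y(w)$, with
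$\beta=-w^k\alpha\in N(w^{-k})$. So descent on $-B(y,\cdot)$ gives an output
$(x,T_0)$ in $O(\ell)$ steps. The vector $z=x^{-1}y$ is a sum of two positive
roots that are not orthogonal, so its support $K$ is connected. If $T_0=S$ then
$z$ is orthogonal to every simple root, which forces $K=S$ and makes $S$
affine. Hence $T_0\ne S$.

For each $y\in\Y(w)$ and $y'\in\Y(v)$ whose outputs $(x,T_0)$ and $(x',T_0)$
have the same second entry, we apply Lemma~\ref{lem:bedard} to $T_0$,
$x^{-1}wx$ and $x'^{-1}vx'$. The quadruples that it returns form our list, and
(1) is clear.

Now suppose that $gwg^{-1}=v$. Let $\alpha$ be essential for $w$, and choose
$k$ as in Lemma~\ref{lem:ramsey}. Replacing $\alpha$ by the last positive term
of the sequence $w^i\alpha$, we may assume that $\alpha\in N(w^k)$. The root
$g\alpha$ is essential for $v$, so after replacing $g$ by $v^ig$ for a suitable
$i$ we also have $g\alpha\in N(v^k)$. Then
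\[ y=\alpha-w^k\alpha\in\Y(w)\quad\hbox{and}\quad
y'=gy=g\alpha-v^kg\alpha\in\Y(v). \]
By Lemma~\ref{lem:tits}, their outputs have the form $(x,T_0)$ and $(x',T_0)$,
with $x'^{-1}gx\in W_{T_0}$. So $x^{-1}wx$ and $x'^{-1}vx'$ are
$W_{T_0}$-conjugate. This pair $y,y'$ therefore contributes a member
$(T,e,a,b)$ for which $ea,eb$ are $W_T$-conjugate.

Finally, let $J$ be a non-spherical component of this $T$ with
$J^\perp=\emptyset$. Then $T=J$, and $e=1$ by Lemma~\ref{lem:centralise}. So
$u^{-1}x^{-1}wxu=a\in W_J$ for some $u\in W_{T_0}$. The root
$u^{-1}x^{-1}\alpha$ is essential for $a$, and so lies in $\Phi_J$. Hence
$x^{-1}\alpha\in\Phi_{T_0}$, which gives $B(y,\alpha)=0$. This means that
$B(\alpha,\beta)=-1$, and so $B(z,z)=B(y,y)=0$.

The coefficients of $z$ are non-negative and $B(z,\alpha_r)\le0$ for all $r$.
So $B(z,\alpha_r)=0$ for all $r\in K$. It follows that $K$ is affine and that
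$T_0=K\cup K^\perp$. Since $x^{-1}\alpha\in\Phi_K$ and $u\in W_{T_0}$, the root
$u^{-1}x^{-1}\alpha$ lies in $\Phi_K$ as well as in $\Phi_J$. So the connected
set $J\subseteq T_0$ meets the component $K$, and is contained in it. As $J$ is
not spherical, $J=K$.
\end{proof}

\section{Products of commuting generators}\label{sec:commuting}

In this section all labels lie in $\{2,m,\infty\}$, where $m\ge3$ is odd. For a
set $J$ of pairwise commuting generators, $w_J$ is their product in $W$, and we
write $g_J$ for their product in $A$. A {\em slide} replaces some $t\in J$ by a
generator $r\notin J$ that has $m_{rt}=m$ and commutes with
$J\setminus\{t\}$.

\begin{lemma}\label{lem:slide}
For two sets $J,J'$ of pairwise commuting generators, the following are
equivalent:
\begin{itemize}
\item[{\rm(1)}] $J$ can be transformed into $J'$ by slides;
\item[{\rm(2)}] $g_J$ and $g_{J'}$ are conjugate in $A$;
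\item[{\rm(3)}] $w_J$ and $w_{J'}$ are conjugate in $W$.
\end{itemize}
Moreover, if $xw_Jx^{-1}=w_{J'}$ then at most $\ell(x)$ slides are needed.
\end{lemma}
\begin{proof}
For a slide from $t$ to $r$, the alternating product $trt\cdots$ with $m$
letters conjugates $t$ to $r$ in $A$, and centralises $J\setminus\{t\}$. So (1)
implies (2), which clearly implies (3).

Suppose that $xw_Jx^{-1}=w_{J'}$. The $(-1)$-eigenspace of $w_J$ is spanned by
$\Pi_J$, and the only roots in it are $\pm\Pi_J$. So $x$ maps $\pm\Pi_J$ to
$\pm\Pi_{J'}$. Multiplying $x$ on the right by each $t\in J$ with $x\alpha_t<0$
shortens $x$ and gives $x\Pi_J=\Pi_{J'}$.

Now factorise $x$ by Proposition~\ref{prop:deodhar}. The component of
$J_{i-1}\cup\{r_i\}$ containing $r_i$ is a spherical star with centre $r_i$. So
it has type $A_1$, $I_2(m)$, $A_3$ or $D_4$. In type $I_2(m)$ the passage from
$J_{i-1}$ to $J_i$ is a slide. In the other three types the longest element
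commutes with the centre $r_i$, and so $J_i=J_{i-1}$.
\end{proof}

\begin{proposition}\label{prop:odd}
For each odd $m\ge3$, the uniform conjugacy problem is \PS-hard for Coxeter
groups with labels in $\{2,m\}$, and also for Artin groups with these labels.
\end{proposition}
\begin{proof}
Given a graph with vertex set $S$, put $m_{st}=m$ if $s,t$ are adjacent and
$m_{st}=2$ otherwise. Then condition (1) of Lemma~\ref{lem:slide} is the
sliding token problem for independent sets in the graph. Hearn and Demaine
\cite{HD} proved that this problem is \PS-complete.
\end{proof}

\begin{proposition}\label{prop:vfree}
The uniform conjugacy problem is \PS-hard for involutions in virtually free
Coxeter groups with labels in $\{2,3,\infty\}$, and for Artin groups of FC
type. Among these Coxeter groups there are examples of arbitrarily large rank
$n$ containing conjugate involutions $w_J,w_{J'}$ for which every conjugator
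has length $2^{\Omega(n)}$.
\end{proposition}
\begin{proof}
We take $S$ to be the disjoint union of a set $P$ of {\em positions} and a set
of {\em bridges}. Any two positions commute, and any two bridges have label
$\infty$. Each bridge $b$ has label $3$ with exactly two positions, its
{\em ends}. It has label $\infty$ with a set $F_b$ of other positions, which it
is said to {\em forbid}, and it commutes with the remaining ones.

The subgroups $W_P$ and $W_{(P\setminus F_b)\cup\{b\}}$ are finite, the second
being of type $A_3\times A_1^k$. So $A$ has FC type. The group $W$ is obtained
by amalgamating each $W_{(P\setminus F_b)\cup\{b\}}$ with $W_P$ along
$W_{P\setminus F_b}$, and so it is virtually free.

We think of $J\subseteq P$ as a set of tokens. A token can slide from one end
of $b$ onto $b$ exactly when the other end and all of $F_b$ are empty. No other
token can then move until this one has left $b$. In effect, therefore, tokens
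move one at a time across bridges whose forbidden positions are empty.

Fix a deterministic one-tape Turing machine which, on an input of length $L$,
uses only those $L$ cells. We may suppose that it accepts by reaching one
particular configuration, which has no successor. For a suitable such machine
the acceptance problem is \PS-complete.

For each cell $j$ and tape symbol $\sigma$ we introduce a position
$(j,\sigma)$, and for each state $q$ and cell $j$ a {\em control} position
$[q,j]$. Suppose that in state $q$, reading $\sigma$ in cell $j$, the machine
writes $\sigma'$, enters state $q'$ and moves to cell $j'$. For this transition
we introduce a further control position $[q,\sigma,j]$, and the following
bridges:
\begin{itemize}
\item from $[q,j]$ to $[q,\sigma,j]$, forbidding all $(j,\tau)$ with
$\tau\ne\sigma$;
\item if $\sigma\ne\sigma'$, from $(j,\sigma)$ to $(j,\sigma')$, forbidding all
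control positions other than $[q,\sigma,j]$;
\item from $[q,\sigma,j]$ to $[q',j']$, forbidding all $(j,\tau)$ with
$\tau\ne\sigma'$.
\end{itemize}
The rank is $\Theta(L)$. We encode a configuration by one token for each cell,
recording its symbol, and one token on $[q,j]$, recording the state and the
position of the head.

Starting from such a set, the only possible moves are to cross the bridges of a
single transition in order, forwards or backwards. So the sets that can be
reached by slides form a subdivision of a component of the undirected
configuration graph. Every configuration has at most one successor, so the
component of the accepting configuration is a tree directed towards it. Hence
the initial set $J$ can be transformed into the accepting set $J'$ if and only
if the machine accepts, and the number of slides needed is at least the running
time.

Lemma~\ref{lem:slide} now gives both hardness statements. For the last
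statement, we apply the construction to a machine that counts in binary until
its tape is full.
\end{proof}

\section{Complexity}\label{sec:complexity}

\begin{proofof}{Theorem~\ref{thm:poly}}
The algorithms for the two classes begin in the same way. In class (E) we put
$d=2$ for the purposes of Step 2.
\begin{enumerate}
\item If $S$ is not connected, we solve the problem in each direct factor.
\item If $|S|\le d+1$, then $W$ is one of finitely many groups, and we use
Krammer's algorithm \cite{Krammer}. This covers the case in which $S$ is
affine.
\item If exactly one of $w,v$ has finite order, we answer no. If both do, we
use Proposition~\ref{prop:finite}.
\item Otherwise we compute the list of Proposition~\ref{prop:list}, and answer
no if it is empty.
\end{enumerate}

{\bf Class (E).} Choose any one member $(T,e,a,b)$ of the list. We claim that
$w,v$ are conjugate if and only if $\rho_T(w),\rho_T(v)$ are conjugate in
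$W_T$. One direction is immediate. For the other, note that $e$ centralises
$W_T$, because distinct generators are not conjugate. So $\rho_T(e)$ is central
in $W_T$. By Proposition~\ref{prop:list}(1), $\rho_T(w)$ and $\rho_T(v)$ are
conjugate in $W_T$ to $\rho_T(e)a$ and $\rho_T(e)b$ respectively. If they are
conjugate to each other, then $a,b$ are conjugate in $W_T$, and hence so are
$ea$ and $eb$. This proves the claim.

We therefore start again with $T$, $\rho_T(w)$ and $\rho_T(v)$. The words never
become longer. The non-empty generating sets that arise are distinct, and any
two are nested or disjoint, so there are at most $2n$ of them. The total time
is polynomial.

{\bf Class (D).} We discard each member of the list for which some
non-spherical component $J$ of $T$ has both $|J|>d+1$ and $J^\perp=\emptyset$.
For each remaining member, we decide whether $ea,eb$ are $W_T$-conjugate, and
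we answer yes if this is so for at least one of them. This is correct by
Proposition~\ref{prop:list}.

To make that decision, let $F$ be the union of the spherical components of $T$.
By Lemma~\ref{lem:centralise}, $e$ centralises $W_J$ for each of the other
components $J$, and it normalises $W_F$. Write $a_F$ and $a_J$ for the
projections of $a$ to these direct factors of $W_T$, and similarly for $b$.
Then $ea,eb$ are $W_T$-conjugate if and only if $ea_F,eb_F$ are $W_F$-conjugate
and $a_J,b_J$ are conjugate in $W_J$ for every $J$. The first condition is
tested by running through $W_F$, which has bounded order. The others are tested
recursively.

Each recursive call either ends at Step 2, or concerns a set $J$ with
$J^\perp\ne\emptyset$. In the second case $W_J$ has smaller dimension than $W$.
So the depth of the recursion is bounded in terms of $d$. At each level there
are polynomially many calls, and lengths grow by at most a constant factor.
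Again the total time is polynomial.
\end{proofof}

For the bound on space we place no restriction on the labels.

\begin{proposition}\label{prop:space}
The uniform conjugacy problem lies in \PS{} for Coxeter groups, and for Artin
groups of FC type.
\end{proposition}
\begin{proof}
A {\em move} on a word is a cyclic permutation, or the insertion or deletion of
a subword $ss^{-1}$ or $s^{-1}s$, or of a cyclic permutation of a defining
relator or its inverse. Moves preserve conjugacy classes. By Savitch's theorem,
it suffices to show that two conjugate words of length at most $\ell$ are
connected by moves through words of polynomial length.

Let $D$ be the greatest length of an element $w_K$ with $K$ spherical. By the
classification of finite Coxeter groups, $D$ is polynomial in the size of the
presentation. By Tits' solution of the word problem, any word for an element of
$W$ can be turned into any reduced word for it by braid relations and
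cancellations, without increasing its length.

In a Coxeter group we use \cite[Theorem A and Definition 3.4]{Marquis}. This
says that every element can be taken to one of minimal length in its conjugacy
class by conjugations by generators that do not increase length. It also says
that any two elements of minimal length in the class are connected, through
elements of that length, by conjugations by elements of spherical subgroups
$W_K$. Each of these steps can be carried out by moves on words of length
$O(\ell+D)$, as required.

Now let $A$ have FC type, and let $X$ be the universal cover of its Salvetti
complex. The $1$-skeleton of each cell of $X$ is a copy of the Cayley graph of
a spherical $W_K$. Let $\Gamma$ be the graph with vertex set $A$ in which two
vertices are adjacent if they lie in a common cell. Huang and Osajda
\cite[Sections 3 and 5]{HO} prove that $X$ is cell Helly. From this we need
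three facts: a non-empty intersection of two cells is connected; three pairwise
adjacent vertices of $\Gamma$ lie in a common cell; and any family of pairwise
intersecting balls in $\Gamma$ has a common vertex.

Represent each edge of $\Gamma$ by a path of length at most $D$ in a cell that
contains it. By Tits' theorem, two paths of length $O(D)$ in one cell, with the
same ends, are connected by moves through paths of length $O(D)$. The same is
true for representatives of one edge in two different cells $E,E'$. To see
this, take a path $z_0,\ldots,z_k$ in $E\cap E'$ between the ends of the edge.
Then pass successively through the paths consisting of a geodesic in $E$ from
$z_0$ to $z_i$ followed by a geodesic in $E'$ from $z_i$ to $z_k$. Hence a path
in $\Gamma$ can be pushed across a triangle by moves that use $O(D)$ extra
letters.

A loop in $\Gamma$ based at $z$ can be contracted across triangles while never
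gaining more than one edge. Indeed, let $p$ be a vertex of the loop at the
greatest distance $k\ge1$ from $z$. The unit balls about $p$ and its two
neighbours on the loop, together with the ball of radius $k-1$ about $z$,
intersect pairwise. We replace $p$ by a common vertex of these four balls, and
repeat.

Finally, suppose that $x^{-1}gx=h$, where $g,h$ have length at most $\ell$. The
injective hull of $\Gamma$ has an $A$-equivariant geodesic bicombing $\sigma$
satisfying
\[ {\rm dist}(\sigma_{pq}(t),\sigma_{p'q'}(t))\le
(1-t)\,{\rm dist}(p,p')+t\,{\rm dist}(q,q'); \]
see \cite[Proposition 3.8]{Lang}. So $g$ moves each point of $\sigma_{1x}$ by
at most $\ell$. Every point $f$ of the hull is within distance $1$ of a vertex
of $\Gamma$, namely a common vertex of the balls of radius
$\lceil{\rm dist}(f,z)\rceil$ about the vertices $z$. Hence there are vertices
$1=x_0,x_1,\ldots,x_k=x$ with
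\[ {\rm dist}(x_{i-1},x_i)\le3\quad\hbox{and}\quad
{\rm dist}(x_i,gx_i)\le\ell+2. \]
Choose paths $p_i$ in $\Gamma$ from $x_i$ to $gx_i$ with at most $\ell+2$
edges, taking $p_0$ and $p_k$ to be given by the two input words. Choose
shortest paths $q_i$ from $x_{i-1}$ to $x_i$. The paths $p_{i-1}$ and
$q_i\cdot p_i\cdot(gq_i)^{-1}$ form a loop with at most $2\ell+10$ edges. By
the previous two paragraphs, their labels are connected by moves through words
of length $O((\ell+1)D)$. A cyclic permutation followed by free cancellation
then gives the label of $p_i$.
\end{proof}

\end{document}
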